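\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Painlev\'e's theorem for pseudoholomorphic curves]
{A counterexample to Painlev\'e's theorem for pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Painlev\'e's theorem on removable singularities does not extend
to pseudoholomorphic curves. For each $s>0$, there exist a compact plane set
$E$ of dimension at most $s$ and a bounded pseudoholomorphic map, from
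$\CC\setminus E$ into a strictly pseudoconvex domain of real dimension six,
that has no limit at any point of $E$. Here `bounded' means that a
neighbourhood of the compact closure of the image carries a strictly
plurisubharmonic function. Six is the least dimension in which this can
happen: for targets of real dimension four, we prove that all closed sets of
packing dimension less than one are removable.

The example is built from two holomorphic functions $f,g$ on
$\CC\setminus E$ such that $|f|^2+|g|^2$ has a harmonic majorant whose flux
is given by the periods of $f\,dg$.
\end{abstract}

\keywords{Pseudoholomorphic curve, removable singularity, Painlev\'e's
theorem, plurisubharmonic function, harmonic majorant}

\subjclass[2020]{32Q65, 32D20, 32Q60, 30H10}

\maketitle

\section{Introduction and statement of main results}\label{S:Intro}

Let $(X,J)$ be a smooth almost complex manifold. A smooth map $u$ from an open
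subset of $\CC$ into $X$ is \emph{$J$-holomorphic} if $u_y=Ju_x$. For a smooth
real function $\rho$ on $X$, we write $d^c\rho:=-d\rho\circ J$ and
$\cL\rho(\xi):=dd^c\rho(\xi,J\xi)$, so that $\Delta(\rho\circ u)=\cL\rho(u_x)$
for every $J$-holomorphic $u$. We call $\rho$ \emph{strictly plurisubharmonic}
if $\cL\rho$ is positive definite. Following Ivashkovich and Rosay
\cite{IR11}, we say that $u$ is \emph{bounded} if the closure of its image is
compact and has a neighbourhood carrying a strictly plurisubharmonic function
(which for us will always be smooth).

By a classical theorem of Painlev\'e, a bounded holomorphic function extends
across every compact set of zero length. Is the same true of bounded
$J$-holomorphic maps? Our main result says that it is not, even for sets of
very small dimension.

\begin{theorem}\label{T:main}
For each $s>0$, there exist a compact set $E\subset\CC$ of upper box dimension
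at most $s$, a compact real-analytic almost complex manifold $(X,J)$ of real
dimension six, and a smoothly bounded strictly pseudoconvex domain
$D\subset X$, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item There is a strictly plurisubharmonic function on a neighbourhood
of~$\overline D$.
\item There is a $J$-holomorphic map $u:\CC\setminus E\to D$ that has no limit
at any point of $E$.
\end{enumerate}
\end{theorem}

The example can be transferred to Euclidean space, where boundedness has its
everyday meaning.

\begin{corollary}\label{C:euclid}
For each $s>0$, there exist a compact set $E\subset\CC$ of upper box dimension
at most $s$ and a smooth almost complex structure $J'$ on $\CC^9$, standard
outside a compact set, such that $|\zeta|^2$ is strictly plurisubharmonic on
$(\CC^9,J')$ and some $J'$-holomorphic map $\CC\setminus E\to\CC^9$ with
bounded image has no limit at any point of $E$.
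\end{corollary}

Earlier work pointed in the opposite direction. Bounded $J$-holomorphic discs
obey the theorems of Fatou, Blaschke and Privalov \cite{IR11}. Gong and Rosay
\cite[Theorem~B]{GR07} proved that closed polar sets are removable for
$J$-holomorphic maps that are already known to extend continuously. For maps
of finite energy, the removal of isolated points goes back to Gromov
\cite{Gr85}, and Ikonen \cite[Theorem~1.11]{Ik24} has extended it, for
symplectic targets of bounded geometry, to a class of sets that includes all
compact sets of zero length. Moreover, Theorem~\ref{T:main} is impossible for
integrable $J$ when $s<1$, because $\overline D$ then has a Stein
neighbourhood. As far as we know, the question for bounded maps was open, and
the theorem of Gong and Rosay is the closest earlier result that makes no
assumption on the energy.

Taking products with $\CC$ gives bounded maps without extension in all even
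dimensions from six upwards. In dimension four, the situation is different.

\begin{theorem}\label{T:four}
Let $(X,J)$ be an almost complex manifold of real dimension four, let $\Omega$
be an open subset of $\CC$, and let $E$ be a closed subset of $\Omega$ of
packing dimension less than one. Then every bounded $J$-holomorphic map
$u:\Omega\setminus E\to X$ extends $J$-holomorphically to $\Omega$.
\end{theorem}

Packing dimension is at most upper box dimension, and a line segment is not
removable. Thus, in terms of packing dimension, the threshold for
removability is one for targets of real dimension four, and zero for the class
of targets of any higher dimension. (The structure in Theorem~\ref{T:main}
depends on $s$.) We do not know whether all compact sets of zero length are
removable in dimension four.

Theorem~\ref{T:main} rests on the following statement about functions of one
complex variable. Note that $d^ch=h_x\,dy-h_y\,dx$ for a function $h$ on the
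plane.

\begin{theorem}\label{T:periods}
For each $s>0$, there exist a non-empty compact set $E\subset\CC$ of upper box
dimension at most $s$, a number $\lambda>0$, holomorphic functions $f,g$ on
$\CC\setminus E$ and a harmonic function $h$ on $\CC\setminus E$ such that:
\begin{enumerate}[\normalfont(i)]
\item $|f|^2+|g|^2<h$;
\item the form $d^ch-\lambda\Im(f\,dg)$ is exact on $\CC\setminus E$;
\item $|f|+|g|$ is unbounded near every point of $E$.
\end{enumerate}
\end{theorem}

Condition (i) puts $f$ and $g$ in the Hardy space $H^2(\CC\setminus E)$. The
idea of producing such functions by screening a pole with a thin set comes
from the work of Hejhal \cite{He73} and Hasumi \cite{Ha78} on Hardy classes.
What is new is condition (ii), which forces each piece of the screen to
contain a pole of its own. It turns $(f,g,h)$ into a curve for one of the
non-integrable model structures of Gaussier and Sukhov \cite{GS06}.

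\section{Proof of Theorem~\ref{T:periods}}\label{S:periods}

Fix an integer $M\ge\max\{6,2/s\}$. Throughout this section, $N$ is an integer
that is sufficiently large in terms of $s$ and $M$, and $c,C$ denote positive
absolute constants. We write $\DD$ for the open unit disc, and set
\[
\eps:=N^{-M},\qquad \lambda:=N/\eps,\qquad \omega:=e^{2\pi i/N},\qquad
t_k:=2^{-k},
\]
\[
A:=\{t_k\omega^m:k\ge1,\ 0\le m<N\}.
\]
For $a\in A$, let $\Delta_a$ be the open disc of centre $a$ and radius
$|a|/N$, and let
\[
S_a(z):=a(1+\eps z),\qquad w_a:=\frac{1}{N|a|},\qquad
U_a:=\frac1{|a|}\begin{pmatrix}0&-\overline a\\ a&0\end{pmatrix}\in SU(2).
\]
The discs $\overline\Delta_a$ are disjoint subsets of $\DD\setminus\{0\}$, and
$S_a(\overline\DD)\subset\Delta_a$. Given a word $I=a_1\cdots a_n$ in the
alphabet $A$, possibly empty, we write
\[
S_I:=S_{a_1}\circ\dots\circ S_{a_n},\qquad w_I:=w_{a_1}\cdots w_{a_n},\qquad
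U_I:=U_{a_1}\cdots U_{a_n}.
\]
Let $c_I$, $r_I$ and $\Gamma_I$ be the centre, the radius and the positively
oriented boundary of the disc $S_I(\DD)$.

Define $E$ to be the closure of the set of all the points $c_I$. Then
$E=\{0\}\cup\bigcup_aS_a(E)\subset\DD$, and
$E\cap S_I(\overline\DD)=S_I(E)$ for every $I$. The circle $\Gamma_I$ does not
meet $E$, and it surrounds $c_K$ if and only if $K$ begins with $I$.

\begin{lemma}\label{L:set}
The set $E$ has upper box dimension at most $s$. A closed $1$-form on
$\CC\setminus E$ is exact if its integral over every $\Gamma_I$ vanishes.
\end{lemma}

\begin{proof}
We have $\sum_ar_a^s=N\eps^s\sum_kt_k^s<1$, and so $\sum_Ir_I^s<\infty$. Hence,
for $0<\delta<1$, there are $O(\delta^{-s})$ words $I$ with
$r_I\ge\eps\delta$. Given a word $K$, let $I$ be its longest initial segment
with this property. Either $K=I$, or $K$ begins with a word $Ia$ such that
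$|a|r_I<\delta$. In both cases $|c_K-c_I|\le2\delta$. This proves the first
assertion.

Let $\gamma$ be a closed curve in $\CC\setminus E$, and let $n(z)$ be its
winding number about $z$. Since $n$ is locally constant on $E$ and
$|c_{Ia}-c_I|=r_{Ia}/\eps$, the sum
\[
n(0)\Gamma_\emptyset+\sum_{I,a}\bigl(n(c_{Ia})-n(c_I)\bigr)\Gamma_{Ia}
\]
has only finitely many non-zero terms. It has the same winding number as
$\gamma$ about each $c_K$, hence about each point of $E$. It is therefore
homologous to $\gamma$ in $\CC\setminus E$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{L:sums}
Let $p\in\{1,2\}$. Then
\begin{align}
\sum_Iw_I^p\,|S_I^{-1}(z)|^{-3}&\le2|z|^{-3} &&(|z|\ge1),\label{E:sum1}\\
\sum_{a:\,z\notin\Delta_a}\ \sum_Iw_{aI}^p\,|S_{aI}^{-1}(z)|^{-3}
&\le2\eps^2|z|^{-p} &&(z\ne0).\label{E:sum2}
\end{align}
\end{lemma}

\begin{proof}
If $z\notin\Delta_a$, then $|S_a^{-1}(z)|\ge1$ and
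$|z-a|\ge\max\{|z|,|a|\}/(2N)$. Thus
\[
\sum_{a:\,z\notin\Delta_a}w_a^p|S_a^{-1}(z)|^{-3}
\le8N^4\eps^3\sum_{k\ge1}\frac{t_k^{3-p}}{\max\{|z|,t_k\}^3}
\le\eps^2\min\{|z|^{-p},|z|^{-3}\}.
\]
By induction, the words of length $n$ contribute at most $\eps^{2n}|z|^{-3}$
to the sum in \eqref{E:sum1}. This gives \eqref{E:sum1}, and one more
application of the displayed estimate gives \eqref{E:sum2}.
\end{proof}

We also have $\sum_Iw_I^pr_I^3\le\sum_{n\ge0}(N\eps^3)^n<\infty$ and
$|S_I^{-1}(z)|\ge\dist(z,E)/r_I$. Consequently, a series of harmonic functions
on $\CC\setminus E$ converges locally uniformly if its $I$-th term is bounded
by $Cw_I^p|S_I^{-1}(z)|^{-3}$ outside $S_I(\DD)$. This applies to both of the
series over words that are used below to define $(f,g)$ and $h$.

Set
\[
\beta(z):=\min\Bigl\{\frac1N,\ \inf_{a\in A}\frac{|z-a|}{|a|}\Bigr\},\qquad
Y:=\CC\setminus\Bigl(\{0\}\cup\bigcup_{a\in A}S_a(\DD)\Bigr).
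\]
Thus $Y\cap E=\emptyset$ and $\beta\ge\eps$ on $Y$. We shall use the
inequality
\begin{equation}\label{E:roots}
|z^N-t_k^N|\ge cN\beta(z)\max\{|z|,t_k\}^N.
\end{equation}
To check it, put $\xi:=z/t_k$. If $|\xi^N-1|\le c\max\{1,|\xi|^N\}$ with $c$
small, then $N\log\xi$ is within $1/2$ of $2\pi i\mathbb Z$, so that
$|\xi-\omega^m|<1/N$ for some $m$. This proves \eqref{E:roots} outside the
discs $|\xi-\omega^m|<1/N$. Inside them, apply the minimum modulus principle
to $(\xi^N-1)/(\xi-\omega^m)$.

Our basic building block is the function
\[
\Pi(z):=\eps\sum_{k\ge1}\frac{t_k^{N-2}z}{z^N-t_k^N}.
\]
It is meromorphic on $\CC\setminus\{0\}$, with a simple pole of residue
$\eps a/(N\overline a)$ at each $a\in A$ and no other poles. Clearly
$|\Pi(z)|\le\eps|z|^{-3}$ for $|z|\ge1$. By \eqref{E:roots}, we also have
$|\Pi(z)|\le C\eps/|z|$ outside the discs $\Delta_a$. Regarding elements of
$\CC^2$ as column vectors, define holomorphic maps
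$W,V:\CC\setminus E\to\CC^2$ by
\[
W:=\sum_Iw_IU_I\,(0,\Pi\circ S_I^{-1}),\qquad V=(f,g):=(1/z,0)+W.
\]

\begin{lemma}\label{L:V}
The maps $V$ and $W$ have the following properties.
\begin{enumerate}[\normalfont(i)]
\item $f(\omega z)=\overline\omega f(z)$ and $g(\omega z)=\omega g(z)$.
\item $|W(z)|\le2\eps|z|^{-3}$ if $|z|\ge1$, and
$|W(z)-(0,\Pi(z))|\le2\eps^3/|z|$ if $z\ne0$ lies outside all the discs
$\Delta_a$.
\item $|W(z)|\le1/(2|z|)$ for all $z\in Y$.
\item For each word $I$, there is a map $V_I$, holomorphic near
$\overline\DD$, such that
\begin{equation}\label{E:selfsim}
V\circ S_I=w_IU_I(V+V_I)\text{ on }\overline\DD\setminus E,\qquad
|V_I'|\le8N^2\eps\text{ on }\overline\DD.
\end{equation}
The vectors $b_I:=w_IU_IV_I(0)$ satisfy $b_\emptyset=0$ and
$|b_{Ia}-b_I|\le3w_I/|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grouping words by their first letter, we obtain
\begin{equation}\label{E:rec}
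W=(0,\Pi)+\sum_aw_aU_a\,W\circ S_a^{-1}.
\end{equation}
Part (i) follows, because $\Pi(\omega z)=\omega\Pi(z)$,
$S_{\omega a}^{-1}(\omega z)=S_a^{-1}(z)$ and
$U_{\omega a}=\diag(\overline\omega,\omega)U_a$. Part (ii) is immediate from
Lemma~\ref{L:sums}.

The principal part of $(0,\Pi)$ at $a$ is exactly $w_aU_a(1/S_a^{-1},0)$. So,
by \eqref{E:rec}, the map
\[
R_a:=V-w_aU_a\,V\circ S_a^{-1}
\]
extends holomorphically to a neighbourhood of $\overline\Delta_a$. By (ii) and
the bound for $\Pi$, we have $|R_a(z)-(1/z,0)|\le C\eps/|a|$ on
$\partial\Delta_a$, and hence on $\overline\Delta_a$. It follows that
$|W|\le2w_a+C\eps/|a|$ on $\Delta_a\cap Y$. Together with (ii), this
proves~(iii).

For (iv), put $V_\emptyset:=0$ and $V_a:=w_a^{-1}U_a^{-1}R_a\circ S_a$. Then
$|V_a|\le2N$ on the disc $|z|\le1/(N\eps)$, so $|V_a'|\le4N^2\eps$ on
$\overline\DD$. Define recursively
\[
V_{Ia}:=V_a+w_a^{-1}U_a^{-1}\,V_I\circ S_a.
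\]
On $\overline\DD$ we have
$|V_{Ia}'|\le4N^2\eps+N\eps\max_{\overline\DD}|V_I'|$, and both parts of
\eqref{E:selfsim} follow by induction. Finally,
\[
|b_{Ia}-b_I|\le w_{Ia}|V_a(0)|+w_I|V_I(a)-V_I(0)|\le3w_I/|a|.\qedhere
\]
\end{proof}

Next we compute the periods of $f\,dg$. The point is that those around the
small circles all have the same sign.

\begin{lemma}\label{L:periods}
We have $\int_{\Gamma_\emptyset}f\,dg=0$. Also, there exist numbers
$q_k\in[1/2,2]$ and $e_{I,a}\in[-N^{-2},N^{-2}]$ such that, for every word $I$
and every $a\in A$ with $|a|=t_k$,
\[
\frac{\lambda}{2\pi}\int_{\Gamma_{Ia}}\Im(f\,dg)
=w_I^2\bigl(q_kt_k^{-2}+e_{I,a}\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $f$ and $g$ are holomorphic on $|z|\ge1$,
including at infinity. Write $V_I=(\phi,\psi)$. The periods of $f\,dg$ are
those of $\frac12\det(V,dV)$, and $\det U_I=1$. So \eqref{E:selfsim} gives
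\[
\frac1{w_I^2}\int_{\Gamma_{Ia}}f\,dg
=\int_{\Gamma_a}(f+\phi)\,d(g+\psi)
=\int_{\Gamma_a}f\,dg+\int_{\Gamma_a}(f\psi'-g\phi')\,dz.
\]
The circle $\Gamma_a$ lies in $Y$ and has radius $\eps|a|$, so the last
integral has modulus at most $CN^2\eps^2$. Its contribution is $e_{I,a}$,
where $|e_{I,a}|\le CN^3\eps\le N^{-2}$.

By Lemma~\ref{L:V}(i), the integral $\int_{\Gamma_a}f\,dg$ depends only on
$k$. To evaluate it, we move the contour to $\partial\Delta_a$. There
$|g'|\le CN/|a|^2$, by Lemma~\ref{L:V}(iii) and Cauchy's estimate. Integrating
by parts and using Lemma~\ref{L:V}(ii), we get
\begin{align*}
\int_{\partial\Delta_a}f\,dg
&=\int_{\partial\Delta_a}\frac{g(z)}{z^2}\,dz
+\int_{\partial\Delta_a}\Bigl(f-\frac1z\Bigr)dg\\
&=\int_{\partial\Delta_a}\frac{\Pi(z)}{z^2}\,dz+O\Bigl(\frac{\eps^3}{|a|^2}\Bigr)
=\frac{2\pi i}{\lambda|a|^2}\bigl(1+O(N\eps^2)\bigr),
\end{align*}
with absolute implied constants. The result follows.
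\end{proof}

We now write down harmonic functions with these fluxes. Let
\[
\Lambda(\xi):=\log|1-\xi|+\Re(\xi+\xi^2/2),
\]
so that $|\Lambda(\xi)|\le|\xi|^3$ for $|\xi|\le1/2$. For each word $I$, the
series
\[
H_I(z):=\sum_{k\ge1}\ \sum_{a\in A,\,|a|=t_k}
\bigl(q_kt_k^{-2}+e_{I,a}\bigr)\Lambda(a/z)
\]
converges locally uniformly to a harmonic function on
$\CC\setminus(A\cup\{0\})$.

\begin{lemma}\label{L:H}
We have $|H_I(z)|\le|z|^{-3}$ for $|z|\ge1$, and
\[
H_I(z)\ge\frac1{|z|^2}\Bigl(cN-C\log\frac1{\beta(z)}\Bigr)-CN
\qquad(z\notin A\cup\{0\}).
\]
\end{lemma}

\begin{proof}
Summing over the $N$-th roots of unity, we find that
\begin{equation}\label{E:Hsplit}
H_I(z)=\sum_{k\ge1}q_kt_k^{-2}\log\bigl|1-(t_k/z)^N\bigr|
+\sum_{a\in A}e_{I,a}\Lambda(a/z).
\end{equation}
For $|z|\ge1$, the two sums are bounded by $C2^{-N}|z|^{-3}$ and
$N^{-1}|z|^{-3}$ respectively. This gives the first estimate.

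Consider the first sum in \eqref{E:Hsplit} for general $z$. The terms with
$t_k\le|z|/2$ have total modulus at most $C|z|^{-2}$. For the other terms we
have $\sum t_k^{-2}\le C|z|^{-2}$ and, by \eqref{E:roots},
\[
\log\bigl|1-(t_k/z)^N\bigr|\ge N\log^+(t_k/|z|)-C\log(1/\beta(z)).
\]
If $|z|\le1/4$, then some $t_k$ lies in $[2|z|,4|z|)$, and so
\[
\sum_{k\ge1}q_kt_k^{-2}N\log^+(t_k/|z|)\ge cN|z|^{-2}.
\]
If $|z|>1/4$, then $cN|z|^{-2}-CN\le0$. In either case, the first sum
satisfies the required lower bound.

In the second sum, we use $|\Lambda(a/z)|\le|a/z|^2$ when $|a|\le|z|/2$. When
$|a|>|z|/2$, we have $|1-a/z|\ge\beta(z)/2$, and hence
$|\Lambda(a/z)|\le C|a/z|^2\log(1/\beta(z))$. Since
$\sum_a|e_{I,a}||a|^2\le1$, the second sum has modulus at most
$C|z|^{-2}\log(1/\beta(z))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:periods}]
Let $E,\lambda,f,g$ be as above. The set $Y$ accumulates at $0$, so
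Lemma~\ref{L:V}(iii) shows that $V$ is unbounded near $0$. By
\eqref{E:selfsim}, it is unbounded near every $c_I$. This proves (iii).

Put $d_\emptyset:=0$ and $d_{Ia}:=b_{Ia}-b_I$, so that $|d_I|\le3Nw_I$. Define
\[
W_I:=w_IU_I\,W\circ S_I^{-1},\qquad
h_I:=w_I^2\,H_I\circ S_I^{-1}+2\Re\langle W_I,d_I\rangle.
\]
Each $h_I$ is harmonic on $\CC\setminus E$. By Lemmas~\ref{L:V}(ii)
and~\ref{L:H},
\begin{equation}\label{E:hI}
|h_I(z)|\le2w_I^2|S_I^{-1}(z)|^{-3}\qquad(z\notin S_I(\DD)).
\end{equation}
Thus $h^*:=\sum_Ih_I$ is harmonic on $\CC\setminus E$. We shall take $h$ to be
$h^*$ plus a constant.

Real parts of holomorphic functions have no flux. Modulo such a function,
$\Lambda(a/S_I^{-1}(z))$ is equal to $\log|z-c_{Ia}|-\log|z-c_I|$, whose flux
through $\Gamma_K$ is $2\pi$ if $K=Ia$ and zero otherwise. Therefore
\[
\int_{\Gamma_\emptyset}d^ch^*=0,\qquad
\int_{\Gamma_{Ia}}d^ch^*=2\pi w_I^2\bigl(q_kt_k^{-2}+e_{I,a}\bigr)
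\quad(|a|=t_k).
\]
Property (ii) now follows from Lemmas~\ref{L:set} and~\ref{L:periods}.

To obtain (i), it suffices to show that $h^*-|V|^2$ is bounded below. Fix
$z\notin E$. The non-empty words $I$ such that $z\in S_I(\DD)$ form a finite
chain $I_j=a_1\cdots a_j$ $(1\le j\le n)$, where $n\ge0$. Set
$I_0:=\emptyset$ and
\[
\zeta_j:=S_{I_j}^{-1}(z),\qquad x_j:=\frac{w_{I_j}}{|\zeta_j|},\qquad
Q:=\sum_{j=0}^nx_j^2.
\]
Then $\zeta_n\in Y$. For $j<n$ we have $\zeta_j=a_{j+1}(1+\eps\zeta_{j+1})$
with $|\zeta_{j+1}|<1$, whence
\begin{equation}\label{E:chain}
\frac{x_j}{2N}\le w_{I_{j+1}}\le\frac{2x_j}{N},\qquad
|d_{I_{j+1}}|\le6x_j,\qquad \beta(\zeta_j)=\eps|\zeta_{j+1}|.
\end{equation}
We make three estimates.

First, each word outside the chain begins with $I_ja$ for some $j$ and some
$a$ such that $\zeta_j\notin S_a(\DD)$. For a given $j$, at most one such $a$
satisfies $\zeta_j\in\Delta_a$, and then $w_{I_ja}\le x_j$. Combining
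\eqref{E:hI} with \eqref{E:sum1} for this letter, and with \eqref{E:sum2} for
the others, we obtain
\begin{equation}\label{E:est1}
\sum_{I\notin\{I_0,\dots,I_n\}}|h_I(z)|\le CQ.
\end{equation}

Second, we have the telescoping identity
\[
|V(z)|^2=|V(z)-b_{I_n}|^2
+\sum_{j=1}^n\Bigl(2\Re\langle V(z)-b_{I_j},d_{I_j}\rangle+|d_{I_j}|^2\Bigr).
\]
By \eqref{E:selfsim},
\[
V(z)-b_{I_j}-W_{I_j}(z)
=w_{I_j}U_{I_j}\bigl((1/\zeta_j,0)+V_{I_j}(\zeta_j)-V_{I_j}(0)\bigr),
\]
and this vector has length at most $2x_j$. (For $j=0$, the formula is just the
definition of $V$.) Also $|W_{I_n}(z)|\le x_n$, by Lemma~\ref{L:V}(iii).
Using \eqref{E:chain}, we deduce that
\begin{equation}\label{E:est2}
|V(z)|^2\le\sum_{j=1}^n2\Re\langle W_{I_j}(z),d_{I_j}\rangle+CQ.
\end{equation}

Third, for $j<n$, it follows from \eqref{E:chain} that
$1/|\zeta_{j+1}|\le2Nx_{j+1}/x_j$. As $\log t\le t^2$, this implies that
\[
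x_j^2\log(1/\beta(\zeta_j))\le x_j^2\log(2N/\eps)+x_{j+1}^2.
\]
In addition, $\beta(\zeta_n)\ge\eps$ and $N\sum_{j=0}^nw_{I_j}^2\le N+Q$. So
Lemma~\ref{L:H} yields
\begin{equation}\label{E:est3}
\sum_{j=0}^nw_{I_j}^2H_{I_j}(\zeta_j)\ge(cN-CM\log N)Q-CN.
\end{equation}

From \eqref{E:est1}, \eqref{E:est2} and \eqref{E:est3}, we conclude that
\[
h^*(z)-|V(z)|^2\ge(cN-CM\log N)Q-CN\ge-CN,
\]
because $N$ is large. The proof is complete.
\end{proof}

\section{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:euclid}}
\label{S:main}

Let $\lambda>0$. We write points of $\CC^3$ as $Z=(Z',Z_3)$, where
$Z'=(Z_1,Z_2)$. Let $J$ be the almost complex structure on $\CC^3$ whose
$(1,0)$-forms are spanned by
\[
dZ_1,\qquad dZ_2,\qquad
\vartheta:=dZ_3-\frac\lambda2\,\overline Z_1\,d\overline Z_2.
\]
A map $(u_1,u_2,u_3)$ is $J$-holomorphic if and only if
\begin{equation}\label{E:CR}
u_1,u_2\text{ are holomorphic}\quad\text{and}\quad
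\frac{\partial u_3}{\partial\overline z}=\frac\lambda2\,\overline{u_1u_2'}.
\end{equation}
In that case $u_3$ is harmonic.

The dilation $(Z',Z_3)\mapsto(2Z',4Z_3)$ preserves $J$. Let $X$ be the
quotient of $\CC^3\setminus\{0\}$ by the group that it generates. Then $X$ is
diffeomorphic to $S^1\times S^5$, and it inherits a real-analytic almost
complex structure, again denoted by $J$. Let $D\subset X$ be the image of the
Siegel domain $\{\Re Z_3>|Z'|^2\}$.

\begin{lemma}\label{L:psh}
The domain $D$ is strictly pseudoconvex, and there is a strictly
plurisubharmonic function on a neighbourhood of $\overline D$.
\end{lemma}

\begin{proof}
Given a tangent vector $\xi$ to $\CC^3$, write $\xi':=dZ'(\xi)$ and
$\xi_3:=\vartheta(\xi)$. There is a polynomial solution $u$ of \eqref{E:CR}
with $u_x(0)=\xi$, and it satisfies $(\partial u_3/\partial z)(0)=\xi_3$.
Computing Laplacians along this curve, we obtain
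\[
\cL(\Re Z_3)=0,\qquad \cL(|Z'|^2)(\xi)=4|\xi'|^2,\qquad \cL(\log|Z'|)\ge0,
\]
and also, since
$\Delta\log|u_3|=-4\Re\bigl((u_3)_z(u_3)_{\overline z}/u_3^2\bigr)$,
\begin{equation}\label{E:logZ3}
\cL(\log|Z_3|)(\xi)\ge-2\lambda|Z'||\xi'||\xi_3|/|Z_3|^2.
\end{equation}
For a real function $m$, put $G_m(\xi):=dm(\xi)^2+dm(J\xi)^2$. If
$m=\Re Z_3-t|Z'|^2$ with $t\in\RR$, and if $\xi'=0$, then
$G_m(\xi)=|\xi_3|^2$. In particular, every non-zero complex tangent vector to
the boundary of the Siegel domain has $\xi'\ne0$. Thus $D$ is strictly
pseudoconvex.

Let $F:=\{Z\ne0:\Re Z_3\ge|Z'|^2\}$ be the preimage of $\overline D$, and set
\[
\nu:=(|Z'|^4+|Z_3|^2)^{1/2},\qquad
\|\xi\|^2:=|\xi'|^2/\nu+|\xi_3|^2/\nu^2.
\]
This metric is invariant under the dilation. For $0<\eta\le1$, let
\[
m:=\Re Z_3-\tfrac12|Z'|^2+\eta\nu.
\]
On $F$ we have $0<m\le2\nu$, and therefore
\[
\frac m\nu\,\cL(-\log m)=-\frac{\cL m}{\nu}+\frac{G_m}{m\nu}
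\ge-\frac{\cL m}{\nu}+\frac{G_m}{2\nu^2}.
\]
The right-hand side is a dilation-invariant quadratic form that depends
continuously on $\eta\in[0,1]$. When $\eta=0$ it is positive definite, because
its first term is then $2|\xi'|^2/\nu$ and $G_m(\xi)=|\xi_3|^2$ for $\xi'=0$.
As $\overline D$ is compact, we can fix $\eta>0$ and $\kappa>0$ such that
\[
\cL(-\log m)(\xi)\ge2\kappa\|\xi\|^2\quad\text{on }F.
\]
By \eqref{E:logZ3}, there exists $\tau\in(0,1)$ such that
$\cL(\log|Z_3|)(\xi)\ge-\kappa\|\xi\|^2$ wherever $|Z'|^2\le\tau|Z_3|$.
Consider the dilation-invariant functions
\[
\rho_1:=\log(|Z'|^2/m),\qquad \rho_2:=\log(\tau|Z_3|/m)-2.
\]
On $F$, the first is strictly plurisubharmonic where $Z'\ne0$. The second is
smooth on $F$, and is strictly plurisubharmonic where $\rho_1\le\rho_2+2$.
Choose a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and
$\chi(t)=t$ for $t\ge1$. Then $\rho:=\rho_2+\chi(\rho_1-\rho_2)$ is smooth
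near $F$, and
\[
\cL\rho\ge\chi'\,\cL\rho_1+(1-\chi')\,\cL\rho_2
\]
is positive definite on $F$. Hence $\rho$ descends to a strictly
plurisubharmonic function near $\overline D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $s<1$. Take $E,\lambda,f,g,h$ from
Theorem~\ref{T:periods}, and let $X,J,D$ be as above. Part (i) is
Lemma~\ref{L:psh}.

Choose a real function $v$ on $\CC\setminus E$ with
$dv=d^ch-\lambda\Im(f\,dg)$. Then
\[
d(h+iv)=2h_z\,dz-\frac\lambda2f\,dg+\frac\lambda2\,\overline{f\,dg},
\]
so $\tilde u:=(f,g,h+iv)$ satisfies \eqref{E:CR}. Since $h>|f|^2+|g|^2$, this
map projects to a $J$-holomorphic map $u:\CC\setminus E\to D$.

Suppose that $u$ has a limit at some $z_0\in E$. Then, for a small disc $B$
about $z_0$, the set $u(B\setminus E)$ lies in an evenly covered open subset
of $X$ whose sheets are bounded in $\CC^3$. As $E$ has zero length,
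$B\setminus E$ is connected, so $\tilde u(B\setminus E)$ lies in a single
sheet. This contradicts Theorem~\ref{T:periods}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:euclid}]
It is enough to embed a neighbourhood of $\overline D$ pseudoholomorphically
in $(\CC^9,J')$ for a suitable $J'$. Let $\rho$ be a smooth function on $X$
that is strictly plurisubharmonic near the closure of a neighbourhood $O$ of
$\overline D$. On $\CC^9$, put
\[
\sigma:=2\sum_j\overline\zeta_j\,d\zeta_j=d|\zeta|^2+i\alpha,\qquad
\omega_0:=d\alpha.
\]
Thus $\omega_0$ is four times the standard symplectic form.

Choose an embedding $q:X\to\RR^7$ and a smooth map $p:X\to\RR^7$ such that
$d^c\rho=\sum_jp_j\,dq_j$. For a large constant $R$, define an embedding
$\iota:X\to\CC^9\setminus\{0\}$ by
\[
\zeta_j:=\frac{p_j}4+iq_j\ \ (j\le7),\quad \zeta_8:=e^{i\,p\cdot q/4},\quad
\zeta_9:=\Bigl(R+\rho-\sum_{j\le8}|\zeta_j|^2\Bigr)^{1/2}.
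\]
A direct computation gives $|\iota|^2=\rho+R$ and
$\iota^*\sigma=d\rho+i\,d^c\rho$. Hence $\iota^*\sigma$ is complex linear for
$J$, and $\iota^*\omega_0=dd^c\rho$ tames $J$ on $\overline O$.

Along $\iota(O)$, split $\CC^9$ as the sum of the tangent space and its
$\omega_0$-orthogonal complement $P$. The Poisson pairing
$\{\Re\sigma,\Im\sigma\}=|\zeta|^2=\rho+R$ is the sum of the corresponding
pairings on the two summands. The tangential one is bounded and does not
depend on $R$. So, for large $R$, the pairing on $P$ is positive. This means
that $P$ is the $\omega_0$-orthogonal sum of the symplectic bundle
$P_0:=P\cap\ker\sigma$ and a plane bundle $P_1$ on which $\sigma:P_1\to\CC$ is
an orientation-preserving isomorphism. Define $J'$ along $\iota(O)$ to be
$\iota_*J$ on the tangent space, $\sigma^{-1}i\sigma$ on $P_1$, and any
$\omega_0$-compatible structure on $P_0$. Then $\omega_0$ tames $J'$, and
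$\sigma$ is complex linear for $J'$.

The complex structures on $\CC^9$ tamed by $\omega_0$ are smoothly
parametrized by $(1+T)i(1+T)^{-1}$, where $T$ runs over the antilinear maps of
norm less than one \cite{Au94}. The form $\sigma$ is complex linear for such a
structure if and only if $\sigma\circ T=0$. This linear condition defines a
vector bundle over $\CC^9\setminus\{0\}$. By a partition of unity, we may
therefore extend $T$, after shrinking $O$, to a compactly supported section of
this bundle of norm less than one. The resulting structure $J'$ on $\CC^9$ is
standard outside a compact set, is tamed by $\omega_0$, and satisfies
$d^c|\zeta|^2=\alpha$. In particular, $|\zeta|^2$ is strictly plurisubharmonic
for $J'$, and $\iota\circ u$ is the required map.
\end{proof}

\section{Proof of Theorem~\ref{T:four}}\label{S:four}

We need two lemmas. The first is a version of Painlev\'e's theorem for a
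holomorphic function that is defined only where its real part is small. Its
proof uses the cut-off method for removable singularities (see \cite{HP70},
and \cite[Lemma~2.1]{Ra26} for unbounded holomorphic functions), applied to
exponentials whose growth is matched to the size of the neighbourhoods
$E_r:=\{z:\dist(z,E)\le r\}$.

\begin{lemma}\label{L:partial}
Let $E\subset\CC$ be a compact set of upper box dimension less than one, let
$\Omega$ be an open neighbourhood of a point $z_0\in E$, and let $\phi$ be
holomorphic on an open set $G\subset\Omega\setminus E$. Suppose that
$\{z\in G:\Re\phi(z)\le2\}$ is closed in $\Omega\setminus E$, and that
\[
\liminf_{z\to z_0,\ z\in G}\Re\phi(z)=0.
\]
Then $B\setminus E\subset G$ for some disc $B$ centred at $z_0$.
\end{lemma}

\begin{proof}
In this proof, constants $C$ are independent of $r$ and $n$. Choose
$\delta\in(0,1/8)$ such that $E_r$ has area at most $Cr^{1+8\delta}$ for
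$0<r\le1$. Shrinking $\Omega$, we may suppose that it is a disc centred at
$z_0$ and that $\Re\phi\ge-\delta$ on $G$. Let $B_0$ be a smaller concentric
disc. Define $\psi:=\max\{2-\Re\phi,0\}$ on $G$ and $\psi:=0$ on the rest of
$\Omega\setminus E$. By the closedness assumption, $\psi$ is locally Lipschitz
and subharmonic on $\Omega\setminus E$. Also $0\le\psi\le3$.

For $n\ge1$, put $r:=e^{-n/2}$, and choose a smooth function $\eta_n$ of
compact support in $\Omega\setminus E$ such that $0\le\eta_n\le1$,
$\eta_n=1$ on $B_0\setminus E_r$ and $|\nabla\eta_n|\le C/r$. Caccioppoli's
inequality gives
\[
\int\eta_n^2|\nabla\psi|^2\le4\int\psi^2|\nabla\eta_n|^2\le Cr^{-2}.
\]
Let $F_n:=\eta_n\min\{\psi,1\}e^{-n\phi}$ on $G$, and $F_n:=0$ elsewhere. This
is a Lipschitz function. Since $\Re\phi>1$ at the points of $G$ where
$\psi<1$, we have
\[
\int_{B_0}\Bigl|\frac{\partial F_n}{\partial\overline z}\Bigr|
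\le Ce^{\delta n}r^{8\delta}+e^{-n}\int\eta_n|\nabla\psi|
\le Ce^{-3\delta n}.
\]
Let $R_n$ be the convolution of $1/(\pi z)$ with
$1_{B_0}\,\partial F_n/\partial\overline z$. Then $f_n:=F_n-R_n$ is
holomorphic on $B_0$, and $\|R_n\|_{L^1(B_0)}\le Ce^{-3\delta n}$. In
particular, at almost every point of $B_0$ we have $|R_n|\le e^{-2\delta n}$
for all large $n$. It follows that
\[
\max\Bigl\{\frac1n\log|f_n|,\,-\delta\Bigr\}\longrightarrow
v:=\max\{\psi-2,\,-\delta\}\quad\text{a.e.\ on }B_0.
\]
The functions on the left are subharmonic. They are locally uniformly bounded,
because $\|f_n\|_{L^1(B_0)}\le Ce^{\delta n}$. Hence $\Delta v\ge0$ on $B_0$ in
the sense of distributions. As $v$ is continuous off $E$, it extends to a
subharmonic function on $B_0$, and $v(z_0)\ge0$ by upper semicontinuity.

The open set $\{v<-\delta/2\}$ is thin at $z_0$. Therefore the radii of the
small circles about $z_0$ that meet it form a set of finite logarithmic
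measure \cite[\S5.4]{Ra95}. The radii of the circles that meet $E$ form a null
set. So there is a disc $B$ centred at $z_0$, with $\overline B\subset B_0$,
whose boundary meets neither set. Near $\partial B$ we have $v=-\Re\phi$, and
so the total mass of $\Delta v$ in $B$ is
\[
\int_{\partial B}d^cv=-\int_{\partial B}d(\Im\phi)=0.
\]
Thus $v$ is harmonic on $B$, and $v\ge-\delta/2$ there by the minimum
principle. Consequently $\psi>0$ on $B\setminus E$, which implies that
$B\setminus E\subset G$.
\end{proof}

The second lemma is standard. It is the only place where the dimension of the
target is used.

\begin{lemma}\label{L:coords}
Let $(X,J)$ have real dimension four, and let $\rho$ be strictly
plurisubharmonic near a point $p\in X$ at which $d\rho\ne0$. Then there exist
smooth complex coordinates $y=(y_1,y_2)$ centred at $p$, and $c>0$, such that:
\begin{enumerate}[\normalfont(i)]
\item $\Re y_2\ge\rho(p)-\rho+c|y|^2$ near $p$;
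\item for each $k>0$, every $J$-holomorphic map $u$ into a sufficiently small
neighbourhood of $p$ satisfies
$|(y_j\circ u)_{\overline z}|\le k|(y_j\circ u)_z|$ for $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A germ of $J$-holomorphic disc $\gamma$ with $\gamma(0)=p$ can be found with
arbitrary $\gamma_x(0)$ and $\gamma_{xx}(0)$ \cite[Proposition~1.1]{IR04}.
Take $\gamma_x(0)\ne0$ in the kernels of both $d\rho$ and $d^c\rho$. Then
$\rho\circ\gamma$ has a critical point at $0$, with positive Laplacian.
Varying $\gamma_{xx}(0)$ adds an arbitrary harmonic quadratic form to its
Hessian, so we can make the Hessian positive definite.

In dimension four, there are coordinates $(y_1,y_2)$ centred at $p$, with $dy$
complex linear at $p$, such that the level sets of $y_1$ and of $y_2$ are
$J$-holomorphic curves and $\{y_2=0\}$ is the image of $\gamma$ (see
\cite{Si94} and \cite[\S2]{DI01}). After multiplying $y_2$ by a constant,
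Taylor's formula gives $c,C>0$ such that
\[
\rho-\rho(p)\ge-\Re y_2+2c|y_1|^2-C|y_2|^2\quad\text{near }p.
\]
Replace $y_2$ by $y_2+(C+2c)|y_2|^2$. This changes neither the level sets nor
the differential at $p$, and it yields (i).

Since $\ker dy_j$ is $J$-invariant, we have $dy_j\circ J=J_j\circ dy_j$, where
$J_j$ is a continuous field of complex structures on $\RR^2$ with $J_j(p)=i$.
This implies~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four}]
After extending $u$ wherever possible, which does not change the closure of
its image, we may suppose that $u$ extends across no point of $E$. Assume, for
a contradiction, that $E\ne\emptyset$. The set $E$ is covered by countably
many compact sets of upper box dimension less than one. By Baire's theorem, we
may shrink $\Omega$ to a disc centred at a point $z_0\in E$, and replace $E$
by its intersection with the closed disc, so that $E$ is compact and has upper
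box dimension $d<1$. Fix $k\in(0,1)$ such that $d(1+k)/(1-k)<1$.

We recall the following consequence of the measurable Riemann mapping theorem
and Sto\"ilow factorization \cite[Chapters~3 and~5]{AIM09}. If $\phi$ is
smooth on an open set $G\subset\CC$ and satisfies
$|\phi_{\overline z}|\le k|\phi_z|$, then there is a quasiconformal
homeomorphism $\Phi$ of $\CC$, locally H\"older continuous with exponent
$(1-k)/(1+k)$, such that $\phi\circ\Phi^{-1}$ is holomorphic on $\Phi(G)$. By
the choice of $k$, the set $\Phi(E)$ has upper box dimension less than one.

Let $K$ be the cluster set of $u$ at $z_0$. It is compact, and there is a
strictly plurisubharmonic function $\rho$ near $K$. By a small perturbation we
can make $\rho$ a Morse function. Since $\partial K$ is nowhere dense, a
further small perturbation moves its critical points off $\partial K$. Let $p$
be a point where $\rho|_K$ attains its maximum. As $\rho$ has no local maxima,
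$p\in\partial K$, so $d\rho\ne0$ at $p$. Note that
\begin{equation}\label{E:top}
\limsup_{z\to z_0}\rho(u(z))=\rho(p).
\end{equation}

Let $y$ and $c$ be given by Lemma~\ref{L:coords}, and let $O=\{|y|<t\}$ be a
coordinate ball near whose closure both conclusions of that lemma hold. Put
$b:=ct^2/3$. By \eqref{E:top}, we may shrink $\Omega$ so that
$\rho\circ u\le\rho(p)+b$ on $\Omega\setminus E$. Define
\[
G:=u^{-1}(O),\qquad \phi:=(2/b)\,y_2\circ u\quad\text{on }G.
\]
If $u(z)\in\partial O$, then $\Re y_2(u(z))\ge2b$, by
Lemma~\ref{L:coords}(i). Hence the set $\{z\in G:\Re\phi(z)\le2\}$ is closed
in $\Omega\setminus E$. The same inequality, together with \eqref{E:top} and
the fact that $p\in K$, shows that $\liminf\Re\phi(z)=0$ as $z\to z_0$ in $G$.
We may therefore apply Lemma~\ref{L:partial} to $\phi\circ\Phi^{-1}$ and
$\Phi(E)$, with $\Phi$ as above. It provides a disc $B$ about $z_0$ such that
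$u(B\setminus E)\subset O$.

Each of $y_1\circ u$ and $y_2\circ u$ is now defined and bounded on
$B\setminus E$. After a quasiconformal change of variable, each becomes a
bounded holomorphic function off a closed set of zero length, to which the
classical theorem of Painlev\'e applies. Thus $u$ extends to a continuous map
of class $W^{1,2}_{\mathrm{loc}}$ on $B$ that satisfies $u_y=Ju_x$ almost
everywhere. Such a map is smooth, by elliptic regularity (see \cite{Si94} and
\cite[\S5.1]{IR11}). So $u$ extends across $z_0$, which is the desired
contradiction.
\end{proof}

\end{document}
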